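# Hypoellipticity and global regularity are not Borel properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which sets have the form $\{\lambda\in\mathbb C: P-\lambda\text{ is not globally regular}\}$, where $P$ is a scalar differential operator with polynomial coefficients on $\mathbb R^d$, $d\ge5$. They are exactly the Suslin sets. They can be prescribed independently in countably many Schwartz, Beurling and Roumieu classes. We prove a corresponding theorem for local $C^\infty$ hypoellipticity. Consequently, neither property can be characterized by any countable combination of symbol inequalities, Diophantine conditions and a priori estimates. For Gaussian rational coefficients, both properties are $\Pi^1_1$-complete.

## 1. Introduction

Let $\mathcal W_d$ be the algebra of differential operators $\sum c_{\alpha\beta}x^\alpha\partial^\beta$ with polynomial coefficients on $\mathbb R^d$. The *degree* of such an operator is the largest $|\alpha|+|\beta|$ that occurs. An operator $P$ is *hypoelliptic* if every distribution $u$ is smooth on every open set on which $Pu$ is smooth.

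By a *class* $\mathcal F$ we mean the Schwartz class $\mathcal S$, a Beurling class $\mathcal S_{(\omega)}$, or a Roumieu class $\mathcal S_{\{\omega\}}$; see Section 2. The symmetric Gelfand–Shilov spaces of index greater than $1/2$ are examples. The operator $P$ is *$\mathcal F$-regular* if
$$u\in\mathcal F',\quad Pu\in\mathcal F\quad\Longrightarrow\quad u\in\mathcal F.$$
This is Shubin's global regularity for $\mathcal S$, and the $\omega$-regularity of [A, BJO] for $\mathcal S_{(\omega)}$.

### Previous results

Hörmander characterized hypoellipticity for constant coefficients [H, §11.1]. There are representation-theoretic criteria for homogeneous invariant operators on graded groups [HN] and for maximal hypoellipticity [AMY]. Already for second-order operators, Christ [C] remarks that "no satisfactory characterization of hypoellipticity exists, and it appears unlikely that one could be found".

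Shubin [Sh] gave a symbol condition that produces a parametrix and hence global regularity. It was extended to ultradifferentiable classes by Cappiello, Pilipović and Prangoski [CPP] and by Asensio [A]. The condition is not necessary, as the twisted Laplacian and its relatives show [W, BO1, BJO, MO].

Necessary and sufficient conditions for global regularity are known for special families. These include ordinary differential operators with separated characteristic roots [NR] and second-order twisted operators [BO2]. The characterization problem in $\mathcal W_d$ is stated as open in [BO1], and Nicola and Rodino call it "certainly out of reach at this moment" [NR].

Some irregular dependence on coefficients is familiar. On tori, Liouville numbers give exceptional sets of parameters, which can be dense $G_\delta$ sets [GW, T]. Undecidability alone is also easy. If $p$ is an integer polynomial and $N_j$ are the number operators, then $p(N_1,\dots,N_{d-1})$ is $\mathcal S$-regular on $\mathbb R^d$ exactly when $p$ has no zero in $\mathbb N^{d-1}$. In these examples, however, there is still an explicit Borel criterion.

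### New results

A *Suslin* (or analytic) set is a projection of a Borel subset of a product of Polish spaces. Every Borel set is Suslin, and some Suslin subsets of $\mathbb C$ have complements that are not Suslin [Ke, §14]. Put
$$\Sigma_{\mathcal F}(P)=\{\lambda\in\mathbb C:P-\lambda\text{ is not }\mathcal F\text{-regular}\}.$$

**Theorem A.** *Let $d\ge5$, let $(\mathcal F_\nu)_{\nu\in I}$ be a finite or countable family of distinct classes, and let $E_\nu\subset\mathbb C$. There is $P\in\mathcal W_d$ with*
$$\Sigma_{\mathcal F_\nu}(P)=E_\nu\qquad\text{for all }\nu\in I$$
*if and only if every $E_\nu$ is Suslin. The degree of $P$ can be bounded in terms of $d$ alone.*

In particular, regularity in one class does not imply regularity in any other.

**Theorem B.** *Let $D\ge10$. There is an integer $s$ with the following property. A set $E\subset\mathbb C$ is Suslin if and only if there is $L\in\mathcal W_D$, with principal part $|y|^{6s}(-\Delta)^s$, such that*
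$$E=\{\lambda:L-\lambda|y|^{2s}\text{ is not hypoelliptic}\}.$$

These operators are elliptic except at one point.

A set of integers is $\Pi^1_1$ if it is defined by a universal quantifier over sequences of integers, followed by an arithmetical condition.

**Theorem C.** *A set $A\subset\mathbb N$ is $\Pi^1_1$ if and only if there are $d$ and $P_0,P_1\in\mathcal W_d$, with all $c_{\alpha\beta}\in\mathbb Q(i)$, such that*
$$A=\{\tau\in\mathbb N:P_0+\tau P_1\text{ is }\mathcal S\text{-regular}\}.$$
*The same holds with "hypoelliptic" in place of "$\mathcal S$-regular".*

Thus both decision problems are $\Pi^1_1$-complete in a fixed dimension, and lie outside the arithmetical hierarchy.

**Corollary D.**

1. *For $d\ge4$ and every class $\mathcal F$, there is a complex affine line in $\mathcal W_d$ on which the $\mathcal F$-regular operators do not form a Suslin set. In particular, they do not form a Borel set.*
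2. *The same holds for hypoellipticity in $\mathcal W_D$, $D\ge8$. It also holds for global hypoellipticity of operators with smooth coefficients on any closed manifold of dimension at least $8$.*
3. *For $d\ge4$ and $\mathcal F=\mathcal S$ or $\mathcal S_{(\omega)}$, some $\mathcal F$-regular $P\in\mathcal W_d$ has no left parametrix. That is, there is no $B$, continuous on $\mathcal F$ and on $\mathcal F'$, for which $BP-1$ has its kernel in $\mathcal F(\mathbb R^{2d})$.*

This answers the general characterization problem negatively, in the following precise sense. An a priori estimate on test functions, with fixed norms and constants, defines a closed set of coefficients. Symbol inequalities and Diophantine conditions define Borel sets. No countable combination of such conditions is therefore equivalent to regularity or to hypoellipticity. Nor is any criterion asserting that some weight, metric or other object in a Polish space satisfies Borel conditions, since such a criterion defines a Suslin set.

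Our operators have high order, and the dimensions are not claimed to be optimal. The results say nothing about ordinary differential operators or second-order operators.

### Method and credits

We construct differential equations whose solutions, modulo $\mathcal F$, are flows on the binary tree. A nonzero solution exists exactly when some infinite branch passes certain decay tests. The tests are stored in finitely many complex coefficients. Quantifying over branches produces arbitrary Suslin sets.

Theorem A is analogous to Kaufman's description of point spectra on separable Banach spaces [Ka]. Non-Borelness is used as an obstruction to classification in, for example, [FRW]. The distinction between branches with finitely and infinitely many right turns goes back to Hurewicz; see [Ke, §27]. We also use the linearization trick for noncommutative rational expressions and classical interpolation on lacunary sets. The doubling of variables in Section 7 is related to the Wigner transform method of [BO1, BO2].

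## 2. Sequence spaces

Write $\mathbb N=\{0,1,\dots\}$ and $|n|=\sum|n_j|$ for $n\in\mathbb Z^r$.

A *weight* is a continuous increasing function $\omega\ge0$ such that $\omega(2t)=O(\omega(t))$, $\log t=o(\omega(t))$, $\omega(t)=o(t^2)$, and $\omega(e^t)$ is convex. We also regard $\mathcal S$ as a Beurling class, with $\omega(t)=\log(1+t)$. Put
$$\Omega(t)=1+\omega(\sqrt t).$$
Then $\Omega(2t)\le C\Omega(t)$ and $\Omega(t)=o(t)$. Call a sequence $u:\mathbb N^r\to\mathbb C$

- *negligible* if $u(n)=O(e^{-c\Omega(|n|)})$ for every $c>0$ (Beurling case), or for some $c>0$ (Roumieu case);
- *tempered* if $u(n)=O(e^{c\Omega(|n|)})$ for some $c>0$ (Beurling case), or for every $c>0$ (Roumieu case).

Expansion in the Hermite functions $h_n$ identifies $\mathcal F(\mathbb R^r)$ topologically with the negligible sequences, and hence $\mathcal F'$ with the tempered ones. This is classical for $\mathcal S$ and is [BJOS, Corollary 6.9] for the other classes. It may be taken as their definition.

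The following facts are immediate.

**(F1)** Tempered sequences form an algebra containing the polynomially bounded sequences. Negligible sequences form an ideal containing every sequence that is $O(e^{-c|n|})$ for some $c>0$.

**(F2)** Fix $C\ge1$. If $u$ is tempered, so is $n\mapsto\max_{|n'|\le C(1+|n|)}|u(n')|$. If $u$ is negligible, so is $n\mapsto\sum_{|n'|\ge|n|/C}|u(n')|$.

Let $V=V(\mathbb N^r)$ be the space of tempered sequences modulo negligible ones. Then **$P$ is $\mathcal F$-regular exactly when it is injective on $V$.**

We use the operators
$$a_j=(x_j+\partial_j)/\sqrt2,\qquad N_j=a_j^*a_j,\qquad H=1+\textstyle\sum_jN_j.$$
Thus $a_jh_n=\sqrt{n_j}\,h_{n-e_j}$ and $Hh_n=(1+|n|)h_n$. The Hermite matrix of an operator of degree at most $M$ vanishes for $|n-n'|>M$, and its entries are $O((1+|n|)^{M/2})$.

**Lemma 1.** *Let $u$ be tempered, $f$ negligible and $R\ge1$. If*
$$|u(n)|\le\tfrac12\max_{|n'-n|\le R}|u(n')|+|f(n)|$$
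*for all large $|n|$, then $u$ is negligible.*

*Proof.* Iterating $k=\lfloor|n|/(2R)\rfloor$ times gives
$$|u(n)|\le2^{-k}\max_{|n'|\le2|n|}|u(n')|+2\sup_{|n'|\ge|n|/2}|f(n')|.$$
Apply (F1) and (F2). ∎

### The easy directions of Theorems A–C

Failure of regularity means that there exists a sequence $u$ which is tempered and not negligible, with $Pu$ negligible. These conditions are Borel in $u$ and the coefficients of $P$. For $\mathcal S$ they are arithmetical.

Failure of hypoellipticity means that there exist a rational ball and a compactly supported distribution $u$ such that $Pu$ is smooth on the ball and $u$ is not. Code $u$ by its Fourier coefficients in a large cube. Smoothness on the ball means rapid decay of the Fourier coefficients after multiplication by each member of a fixed computable sequence of cutoffs. These conditions are again arithmetical.

Hence the exceptional sets in Theorems A and B are Suslin, and the sets represented in Theorem C are $\Pi^1_1$. It remains to construct the operators.

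## 3. From systems to scalar operators

**Lemma 2.** *Let $\psi_\lambda=\sum_k\lambda^kh_k/\sqrt{k!}$. The map $v\mapsto v\otimes\psi_\lambda$ is an isomorphism from $V(\mathbb N^r)$ onto the kernel of $a_{r+1}-\lambda$ in $V(\mathbb N^{r+1})$.*

*Proof.* The map is well defined by (F1) and (F2), takes values in the kernel, and is injective because $\psi_\lambda$ has zeroth coefficient $1$.

Suppose that $U$ is tempered and $F=(a_{r+1}-\lambda)U$ is negligible. Solving the recursion gives
$$U(n,k)=\frac{\lambda^k}{\sqrt{k!}}U(n,0)+\sum_{j<k}\lambda^{k-1-j}\sqrt{\frac{j!}{k!}}\,F(n,j).$$
The coefficient of $F(n,j)$ is $O(e^{-(k-j)})$. In each term, either $k-j$ or $|n|+j$ is at least $(|n|+k)/2$. So the sum is negligible. ∎

**Lemma 3.** *Let $A\in\mathcal W_{d-1}$, and let $B=(B_{ij})_{0\le i<q,\,0\le j<p}$ be a matrix over $\mathcal W_{d-1}$. There is $P\in\mathcal W_d$ such that, for every class and every $\lambda$, the kernel of $P-\lambda$ on $V(\mathbb N^d)$ is isomorphic to*
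$$\{U\in V(\mathbb N^{d-1})^p:(A-\lambda)U=0,\ BU=0\}.$$

*Proof.* Put $Z=x_d-\partial_d$ and $\phi_k=Z^kh_0$. Let $\chi(t)=t(t-1)\cdots(t-p+1)$, and let $\chi_j$ be the Lagrange polynomials with $\chi_j(k)=\delta_{jk}$ for $0\le j,k<p$. Define
$$P=A+\sum_{i,j}B_{ij}Z^{p+i-j}\chi_j(N_d)+Z^q\chi(N_d)H^M,\tag{1}$$
where $M\ge1$ bounds the degrees of all terms except the last.

Split a tempered sequence as $u=u'+u''$, with supports in $n_d<p$ and $n_d\ge p$ respectively. If $u'=\sum_{j<p}U_j\otimes\phi_j$, then
$$(P-\lambda)u'=\sum_{j<p}(A-\lambda)U_j\otimes\phi_j+\sum_{i<q}(BU)_i\otimes\phi_{p+i}.\tag{2}$$

Suppose that $(P-\lambda)u$ is negligible. Consider its coefficient at $n+qe_d$, where $n_d\ge p$. By (2), $u'$ contributes nothing. The last term of (1) contributes $c(n)u''(n)$, with $|c(n)|\ge(1+|n|)^M$. The other terms contribute
$$O\big((1+|n|)^{M/2}\big)\max_{|n'-n|\le M+q}|u''(n')|.$$
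By Lemma 1, $u''$ is negligible. The assertion now follows from (2). ∎

For fixed $M$, formula (1) is affine in $B$ and preserves rationality of the coefficients.

**Proposition 4.** *Let $B_0,B_1$ be matrices of the same size over $\mathcal W_r$, and let $d\ge r+2$. There is $P\in\mathcal W_d$ such that, for every class $\mathcal F$,*
$$\Sigma_{\mathcal F}(P)=\{\lambda:B_0+\lambda B_1\text{ has nonzero kernel over }V\}.$$

*Proof.* By Lemma 2, this kernel is isomorphic to the solution space, in $d-1$ variables, of
$$(a_{r+1}-\lambda)U=0,\qquad(B_0+a_{r+1}B_1)U=0,\qquad a_jU=0\quad(r+1<j<d).$$
Apply Lemma 3 with $A=a_{r+1}$. ∎

## 4. Rational operators

Let $\delta_n$ be the unit sequence at $n\in\mathbb N^r$. For $v\in\mathbb Z^r$, the *shift* $S^v$ sends $\delta_n$ to $\delta_{n+v}$, or to $0$ if $n+v\notin\mathbb N^r$. The operator $\Pi_j=1-S^{e_j}S^{-e_j}$ is multiplication by the indicator of $\{n_j=0\}$.

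Call an operator on $V$ *rational* if it is obtained from shifts and complex constants by finitely many sums, products and inversions. An inversion is allowed only if the operator is bijective on $V$ for every class.

**Lemma 5.** *Let $T_0,T_1$ be matrices of rational operators on $V(\mathbb N^r)$. There are matrices $B_0,B_1$ over $\mathcal W_r$ such that, for every class and every $\lambda$, the system $T_0+\lambda T_1$ is injective over $V$ if and only if $B_0+\lambda B_1$ is.*

*Proof.* Say that a finite linear system in unknowns $u,v,w_1,\dots,w_k\in V$ *defines* $F$ if, for each $u$, it has exactly one solution, and this solution has $v=Fu$.

Systems defining $F$ and $G$ combine into systems defining $F+G$ and $FG$, with the intermediate values as new unknowns. If $F$ is bijective, interchanging $u$ and $v$ gives a system defining $F^{-1}$. We can therefore replace $T_0+\lambda T_1$ by a system with isomorphic kernel that is affine in $\lambda$ and involves only constants and the shifts $S^{\pm e_j}$.

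In one variable put $\tilde h_k=(a^*)^kh_0/k!!$. This is $h_k$ times a factor between $(k+1)^{-1/2}$ and $1$, so the change of basis preserves tempered and negligible sequences. We have
$$(a^*)^2(N+2)^{-1}\tilde h_k=\tilde h_{k+2},\qquad(N+1)^{-1}a^2\tilde h_k=\tilde h_{k-2},\tag{3}$$
where $\tilde h_{-1}=\tilde h_{-2}=0$.

Splitting indices by parity identifies $V$ with $V^{2^r}$. In the $j$th variable, the operators (3) act as $S^{\pm e_j}$ on every summand. Substitute them for the shifts in our system. The new kernel is the direct sum of $2^r$ copies of the old one. Finally, remove the inverses in (3) by adding unknowns as before. ∎

The size and degree of the resulting system depend only on the form of the rational expressions. A constant $c$ in those expressions enters only through equations $v=cu$. All other coefficients are rational numbers.

**Lemma 6.** *Suppose that $v\in\mathbb Z^r$ has both a positive and a negative entry, and that $c:\mathbb N^r\to\mathbb C$ satisfies $|c|\le1$. Then $1-cS^v$ is bijective on $V$, with inverse $\sum_{k\ge0}(cS^v)^k$.*

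*Proof.* Some linear form with positive coefficients vanishes on $v$. Hence $(n+\mathbb Zv)\cap\mathbb N^r$ has $O(1+|n|)$ points, all of size comparable to $|n|$. The series is therefore finite at every point. By (F1) and (F2), it preserves tempered and negligible sequences. ∎

For $j\ne l$ put
$$J_{j,l}(c)=\Pi_j(1-cS^{e_l-e_j})^{-1},\qquad J_{j,l}=J_{j,l}(1).$$
This operator moves $\delta_n$ in steps $e_l-e_j$ until its $j$th coordinate is zero. After each step it multiplies by the value of $c$ at the point reached. It is rational if $|c|\le1$ and multiplication by $c$ is rational.

Identify sequences $u(t)$ on $\mathbb N$ with sequences supported on the first axis. On these sequences, the maps
$$u(t)\mapsto u(2t),\qquad u(t)\mapsto u(2t+1)\tag{4}$$
are given by rational operators. The first is $J_{2,1}\Pi_1(1-S^{e_2-2e_1})^{-1}$. For the second, apply $S^{-e_1}$ first.

Call a polynomially bounded function $f$ on $\mathbb N^k$ *realizable in dimension $r>k$* if multiplication by its extension by zero from $\mathbb N^k\times\{0\}$ to $\mathbb N^r$ is rational. We denote the extension by $f$ too.

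Realizable functions form an algebra. If $f\ge0$ is realizable, so is $1/(1+f)$. Changing a function by $O(e^{-c|n|})$ does not affect realizability.

An *exponential polynomial* will mean a polynomial in the coordinates $n_j$ and finitely many functions $\alpha^{n_j}$ with $|\alpha|=1$. Exponential polynomials are realizable in every dimension $r>k$, because for $n_r=0$,
$$J_{r,j}J_{j,r}(\alpha)\delta_n=\alpha^{n_j}\delta_n,\qquad J_{r,j}(1-S^{e_r-e_j})^{-1}\delta_n=(n_j+1)\delta_n.\tag{5}$$

## 5. Storing a sequence in finitely many constants

Let $t_0=1$ and $X=\{t_1,t_2,\dots\}$, where
$$t_k=x_kq_k,\qquad x_k\text{ is odd and positive},\qquad q_k\text{ is a power of }2,\qquad q_k\ge x_k^4e^{2t_{k-1}}.\tag{6}$$

**Lemma 7.**

(a) *If $f:X\to\mathbb C$ satisfies $|f|\le2$, there are $\alpha,\beta$ of modulus one with $f(t)=\alpha^t+\beta^t+O(e^{-t})$ on $X$.*

(b) *Every bounded function on $\mathbb N$ supported in $X$ is realizable in dimension $3$, by an expression of fixed form.*

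*Proof.* (a) Every number of modulus at most $2$ is a sum of two unimodular numbers. So it suffices to approximate a unimodular sequence $(c_k)$ by $\alpha^{t_k}$.

Choose real numbers $\theta_k$ successively with $e^{it_k\theta_k}=c_k$ and $|\theta_{k+1}-\theta_k|\le\pi/t_{k+1}$. Their limit $\theta$ satisfies
$$|e^{it_k\theta}-c_k|\le2\pi t_k/t_{k+1}\le2\pi e^{-t_k}.$$

(b) By (a), it suffices to realize $1_X$. Let $\beta_k$ be an integer multiple of $q_k^{-5}$ nearest to $t_k^{-3}$. Put $\rho_k=\sum_{j\ge k}\beta_j$ and $\theta=\rho_1$. By (6),
$$\theta-\rho_k\in q_{k-1}^{-5}\mathbb Z,\qquad\rho_k=t_k^{-3}+O(q_k^{-5})=t_k^{-3}\big(1+o(1/t_k)\big).\tag{7}$$
Consider the exponential polynomial
$$g(t)=t^3(e^{2\pi it\theta}-1)-2\pi it.$$
For large $k$, the number $q_{k-1}^5$ divides $t_k$. Thus $t_k\theta\equiv t_k\rho_k\pmod1$, and (7) gives $g(t_k)\to0$.

We claim that $|g(t)|\ge1$ for all large integers $t\notin X$. Suppose that $t$ is large and $|g(t)|<1$. Let $\delta\in(-\frac12,\frac12]$ be congruent to $t\theta$. Since $4|\delta|\le|e^{2\pi i\delta}-1|$, we have $|\delta|\le2t^{-2}$. Taylor's formula then gives
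$$|t^2\delta-1|<1/t.\tag{8}$$

Choose $k$ with $q_{k-1}^5\le t^2/4<q_k^5$. Then
$$|\delta|\le\tfrac12q_{k-1}^{-5},\qquad t\rho_k=O(q_k^{-1/2})=o(q_{k-1}^{-5}).$$
By (7), $\delta-t\rho_k$ is an integer multiple of $q_{k-1}^{-5}$, so it is zero. Now (8) reads
$$\big|(t/t_k)^3\big(1+o(1/t_k)\big)-1\big|<1/t.$$
This implies first that $t/t_k=1+o(1)$, and then that $|t-t_k|\le\frac13+o(1)$. Hence $t=t_k$, proving the claim.

By (a), we can choose $\alpha,\beta$ so that $g_1(t)=g(t)-\frac14(\alpha^t+\beta^t)$ is $O(e^{-t})$ on $X$. For large $t\notin X$ we have $|g_1(t)|\ge\frac12$. Consequently
$$(1+|g_1(t)|^2)^{-t}=1_X(t)+O\big((4/5)^t\big).$$
The function $c(n_1,n_2)=(1+|g_1(n_1+n_2)|^2)^{-1}$ is realizable in dimension $3$. So $J_{2,1}J_{1,2}(c)\Pi_2\Pi_3$ realizes $1_X$. ∎

## 6. Proof of Theorem A

### 6.1. Flows on the binary tree

Regard the positive integers as a tree in which $t$ has children $2t$ and $2t+1$. A *branch* is an infinite path starting at $1$. It *turns right* at $t$ if it contains $2t+1$. Write $s\prec t$ if $s$ is a proper ancestor of $t$.

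**Lemma 8.** *Let $0<\kappa\le1$ and $m\ge0$ be bounded sequences, and put $K(t)=\prod_{s\prec t}\kappa(s)^{-1}$. The system*
$$u(t)=\kappa(t)\big(u(2t)+u(2t+1)\big),\qquad mu=0\tag{9}$$
*has a nonzero solution in $V(\mathbb N)$ if and only if there is a branch $\gamma$ such that $K1_\gamma$ is tempered and $m1_\gamma$ is negligible.*

*Proof.* Given such a branch, take $u=K1_\gamma$. The first equation holds exactly for $t\ge1$, and $mu$ is negligible. Since $u\ge1$ on $\gamma$, $u$ is not negligible.

Conversely, let $u$ represent a nonzero solution. The error
$$\epsilon(t)=u(t)-\kappa(t)\big(u(2t)+u(2t+1)\big)$$
is negligible. Define
$$v(t)=\sum_{s\succeq t}\frac{K(t)}{K(s)}\epsilon(s).$$
Since $|v(t)|\le\sum_{s\ge t}|\epsilon(s)|$, the sequence $v$ is negligible. It satisfies the same inhomogeneous equation as $u$. Therefore $f=(u-v)/K$ is not identically zero and satisfies, exactly,
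$$f(t)=f(2t)+f(2t+1).$$

Start at a vertex where $f\ne0$, and always move to a child at which $|f|$ is largest. This determines a branch $\gamma$ along which eventually $|f(t)|\ge c/t$, with $c>0$. Thus, eventually along $\gamma$,
$$1\le K(t)\le c^{-1}t\,|u(t)-v(t)|.$$
It follows that $K1_\gamma$ is tempered. Multiplying by $m$ shows that $m1_\gamma$ is negligible. ∎

### 6.2. Coding the Suslin sets

If all $E_\nu$ are empty, take $P=H$. Otherwise let $\mathcal Y$ be the space of strictly increasing sequences $b=(b_0,b_1,\dots)$ in $\mathbb N$. It is homeomorphic to $\mathbb N^{\mathbb N}$. Giving $I$ the discrete topology, we can choose a continuous surjection [Ke, §14]
$$\Phi:\mathcal Y\longrightarrow\{(\nu,\lambda):\lambda\in E_\nu\}.$$
Write $b|j=(b_0,\dots,b_{j-1})$.

To each finite sequence $\sigma$, of length $|\sigma|$, we attach an index $\nu_\sigma$ and an affine function $\zeta_\sigma(\lambda)$.

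If $\sigma$ is not strictly increasing, put $\zeta_\sigma=1$ and choose $\nu_\sigma$ arbitrarily. Otherwise consider the image under $\Phi$ of all extensions of $\sigma$ in $\mathcal Y$. Choose a point $(\nu_\sigma,z_\sigma)$ of this image, and let $Z_\sigma$ be the projection of the image to $\mathbb C$. Put
$$\zeta_\sigma(\lambda)=\frac{\lambda-z_\sigma}{2\operatorname{diam}Z_\sigma+2^{-|\sigma|}}$$
if $Z_\sigma\subset\{|z|\le|\sigma|\}$, and put $\zeta_\sigma=0$ if not.

The coefficients of $\zeta_\sigma$ have modulus at most $(1+|\sigma|)2^{|\sigma|}$. Continuity of $\Phi$ gives the following.

**(L1)** If $\Phi(b)=(\nu,\lambda)$, then $|\zeta_{b|j}(\lambda)|\le\frac12$ for all $j$, and $\nu_{b|j}=\nu$ for large $j$.

**(L2)** If $b\in\mathbb N^{\mathbb N}$ and $|\zeta_{b|j}(\lambda)|<1$ for all large $j$, then $b\in\mathcal Y$ and the second coordinate of $\Phi(b)$ is $\lambda$.

### 6.3. Marking the tree

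The *ray* of an odd number $x$ is $\{x,2x,4x,\dots\}$. Choose a sequence $(x_k)$ in which every positive odd number occurs infinitely often. We will choose $t_k=x_kq_k$ satisfying (6), and call these points *marked*. Each ray then has infinitely many marked points, which we number $0,1,2,\dots$ in increasing order.

Let $\Omega_\nu$ correspond to $\mathcal F_\nu$. Enumerate the pairs $\{\nu,\nu'\}$ for which $\log(\Omega_\nu/\Omega_{\nu'})$ is unbounded. By the doubling property, this function is then unbounded on every ray. We can therefore choose the $q_k$ successively so that, in addition to (6),
$$\Omega_\nu(t_k)/\Omega_{\nu'}(t_k)\notin[k^{-2},k^2]\tag{10}$$
whenever $t_k$ is point number $n$ of its ray and $\{\nu,\nu'\}$ is pair number $n$.

Label the rays by finite sequences, by induction on $x$. If $x=2t+1$, where $t$ is marked point number $n$ of a ray labelled $\sigma$, give the ray of $x$ the label $(\sigma,n)$. Give every other ray the empty label.

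Let $\sigma_k$ be the label of the ray containing $t_k$, and put $\ell_k=1+|\sigma_k|$ and $\nu_k=\nu_{\sigma_k}$. The entries of $\sigma_k$ come from distinct earlier marked points, so $\ell_k\le k$. Define
$$\eta_k=\begin{cases}\Omega_{\nu_k}(t_k)&\text{if }\mathcal F_{\nu_k}\text{ is a Beurling class},\\ \Omega_{\nu_k}(t_k)/\ell_k&\text{if }\mathcal F_{\nu_k}\text{ is a Roumieu class}.\end{cases}$$
Set
$$\kappa(t_k)=e^{-\eta_k},\qquad\mu(t_k)=e^{-\ell_k\eta_k},$$
with $\kappa=1$ and $\mu=0$ off $X$. By Lemma 7(b), $\kappa$ and $\mu$ are realizable in dimension $3$.

The coefficients of $\zeta_{\sigma_k}$ have modulus at most $k2^k\le t_k$. Apply Lemma 7(a) to these coefficients divided by $t_k$. We obtain exponential polynomials $f_0,f_1$ such that $\zeta(t)=f_0(t)+\lambda f_1(t)$ satisfies, for each fixed $\lambda$,
$$\zeta(t_k)=\zeta_{\sigma_k}(\lambda)+O(t_ke^{-t_k}).\tag{11}$$

### 6.4. The system

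Consider the following equations for $u,w\in V(\mathbb N^3)$:
$$\begin{gathered}
u=\Pi_2\Pi_3u,\qquad w=\Pi_3w,\\
u(t)=\kappa(t)\big(u(2t)+u(2t+1)\big),\\
(1-1_X(t))\,u(2t+1)=0,\qquad\mu u=0,\\
w-\zeta(n_1+n_2)S^{e_2-e_1}w=1_Xu,\qquad\Pi_1w=0.
\end{gathered}\tag{12}$$
By (4), (5) and Lemma 7, this system has the form $T_0+\lambda T_1$ with rational entries. The data affect only the constants in it.

By Lemma 5 and Proposition 4, Theorem A, including its degree bound, follows once we show:

> For the class $\mathcal F_\nu$, system (12) has a nonzero solution if and only if $\lambda\in E_\nu$.

First eliminate $w$. Put $w_j(t)=w(t-j,j,0)$. The last line of (12) says that, up to negligible errors,
$$w_0=1_Xu,\qquad w_j=\zeta w_{j-1}\quad(1\le j\le t),\qquad w_t=0.$$
Where $|\zeta(t)|\le1$, solve forwards. The errors are added without amplification, so $w_j=\zeta^j1_Xu$ modulo negligible sequences. The final condition is then $\zeta^t1_Xu=0$. Where $|\zeta(t)|>1$, solve backwards from $w_t$. This shows that $w$ and $1_Xu$ are both negligible there.

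Conversely, these formulas define a solution whenever the conditions on $u$ hold. Hence $w$ is uniquely determined by $u$, and it exists exactly when
$$1_X(t)\min(1,|\zeta(t)|)^t\,u(t)=0\quad\text{in }V.$$
By (11), replacing $\zeta(t_k)$ by $\zeta_{\sigma_k}(\lambda)$ changes this multiplier by $O(t_k^2e^{-t_k})$, which is negligible.

We now have a system of the form (9), where $m$ is the sum of three nonnegative multipliers. By Lemma 8, it has a nonzero solution exactly when some branch $\gamma$ satisfies all of the following.

- **(G1)** $K1_\gamma$ is tempered.
- **(G2)** All but finitely many right turns of $\gamma$ occur at marked points.
- **(G3)** $\mu1_\gamma$ is negligible.
- **(G4)** The sequence equal to $\min(1,|\zeta_{\sigma_k}(\lambda)|)^{t_k}$ at $t_k\in\gamma$, and zero elsewhere, is negligible.

In the rest of this section, $\Omega=\Omega_\nu$ and $k$ runs over the indices with $t_k\in\gamma$.

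### 6.5. If $\lambda\in E_\nu$, such a branch exists

Choose $b$ with $\Phi(b)=(\nu,\lambda)$. Starting at $1$, turn right at marked point number $b_0$ of the first ray, then at marked point number $b_1$ of the next ray, and so on. The successive labels are the sequences $b|j$.

Condition (G2) holds by construction, and (G4) follows from (L1). Also $\ell_k\to\infty$ and eventually $\nu_k=\nu$. So eventually $\mu(t_k)=e^{-\ell_k\Omega(t_k)}$ in the Beurling case, and $\mu(t_k)=e^{-\Omega(t_k)}$ in the Roumieu case. This gives (G3).

If $t_k$ is the last marked proper ancestor of $t\in\gamma$, then (6) gives
$$\log K(t)=\eta_k+O(t_{k-1})=\eta_k+O(\log t_k).$$
This is $O(\Omega(t))$ in the Beurling case and $o(\Omega(t))$ in the Roumieu case. Thus (G1) holds.

### 6.6. If such a branch exists, then $\lambda\in E_\nu$

The branch contains infinitely many marked points. This follows from (G2) if it turns right infinitely often, and from the choice of $X$ otherwise.

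At the child of $t_k$ on $\gamma$ we have $K\ge e^{\eta_k}$. Hence (G1) and (G3) imply
$$\begin{array}{lll}
\eta_k=O(\Omega(t_k)),&\Omega(t_k)=o(\ell_k\eta_k)&\text{if }\mathcal F_\nu\text{ is Beurling},\\[2pt]
\eta_k=o(\Omega(t_k)),&\Omega(t_k)=O(\ell_k\eta_k)&\text{if }\mathcal F_\nu\text{ is Roumieu}.
\end{array}\tag{13}$$
In either case $\ell_k\to\infty$. Since $\ell_k$ is constant on a ray, $\gamma$ turns right infinitely often.

By (G2), there is a last ray on $\gamma$ with empty label. From that ray on, the labels are $b|0,b|1,\dots$ for some $b\in\mathbb N^{\mathbb N}$. By (G4) and (L2), $b\in\mathcal Y$ and $\Phi(b)=(\nu',\lambda)$ for some $\nu'$. By (L1), eventually $\nu_k=\nu'$. It remains to prove $\nu'=\nu$.

For large $k$ we have $\eta_k\le\Omega_{\nu'}(t_k)\le\ell_k\eta_k$ and $\ell_k\le k$. Therefore (13) gives
$$(Ck)^{-1}\le\Omega_{\nu'}(t_k)/\Omega(t_k)\le Ck.$$
Since $b_j\to\infty$, for each $n$ the branch passes through marked point number $n$ of every sufficiently late ray it visits. Comparing with (10), we conclude that $\log(\Omega_{\nu'}/\Omega)$ is bounded.

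The two classes also have the same type. If only $\mathcal F_\nu$ were Roumieu, then $\eta_k\asymp\Omega(t_k)$, contrary to (13). If only $\mathcal F_{\nu'}$ were Roumieu, then $\ell_k\eta_k\asymp\Omega(t_k)$, again contrary to (13).

Thus $\mathcal F_{\nu'}=\mathcal F_\nu$. Hence $\nu'=\nu$ and $\lambda\in E_\nu$. This proves Theorem A. ∎

## 7. From global regularity to hypoellipticity

**Proposition 9.** *Let $D\ge2d$, $M\ge1$ and $s=M+1$. There is an affine map $Q\mapsto L_Q$, from the operators of degree at most $M$ in $\mathcal W_d$ to $\mathcal W_D$, such that:*

1. *$L_Q$ is hypoelliptic if and only if $Q$ is $\mathcal S$-regular;*
2. *$L_Q$ has principal part $|y|^{6s}(-\Delta)^s$;*
3. *$L_{Q-\lambda}=L_Q-\lambda|y|^{2s}$;*
4. *the map preserves the property of having coefficients in $\mathbb Q(i)$.*

Theorem B follows by applying this to the operator of Theorem A, with $d=5$ and $\mathcal F=\mathcal S$.

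*Proof.* **Step 1: making the operator locally elliptic.** On $\mathbb R^D$ put
$$G_0=\Lambda_0(2H)^M+Q,\qquad\Lambda_0=4\sum_{d<j\le2d}N_j+2\sum_{j>2d}N_j.$$
This operator preserves the Hermite indices $n''=(n_{d+1},\dots,n_D)$. On $n''=0$ it acts as $Q$. On $n''\ne0$ its first term is diagonal with entries at least $(1+|n|)^M$, so Lemma 1 applies. Thus $G_0$ is $\mathcal S$-regular if and only if $Q$ is.

Write $z=x+i\xi$. Make the following substitution in the Weyl symbol, leaving the other coordinates fixed:
$$z_j\mapsto\tfrac{1+i}2(z_j+iz_{d+j}),\qquad z_{d+j}\mapsto\tfrac{1+i}2(z_j-iz_{d+j})\qquad(1\le j\le d).$$
It is unitary, hence symplectic. It therefore conjugates the operator by an automorphism of $\mathcal S$ and of $\mathcal S'$ [H, Theorem 18.5.9]. It fixes $H$ and preserves degrees. We obtain
$$G=\Lambda(2H)^M+Q',\qquad\deg Q'\le M,$$
where
$$\Lambda=-\Delta+|x|^2-2i\sum_{j\le d}(x_j\partial_{d+j}-x_{d+j}\partial_j)-D$$
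is a twisted Laplacian. The operator $G$ has principal part $(-\Delta)^s$, and it is $\mathcal S$-regular if and only if $Q$ is.

**Step 2: inversion.** Put $y=x/|x|^2$ and $\rho=|y|^2$. Then
$$x_j=\rho^{-1}y_j,\qquad|x|^2=\rho^{-1},\qquad\partial_{x_j}=Y_j:=\rho\,\partial_{y_j}-2y_j\sum_ky_k\partial_{y_k}.$$
Let $\mathcal A$ be the span of the nonempty products of the $y_j$ and $Y_j$. Since $\rho Y_j\rho^{-1}=Y_j+2y_j$, conjugation by $\rho$ preserves $\mathcal A$.

Both $\Lambda$ and $2H$ lie in $\rho^{-1}(1+\mathcal A)$. Also $Q'\in\rho^{-s}\mathcal A$, because $\deg Q'<s$. Hence
$$L=L_Q:=\rho^sG\in1+\mathcal A.$$
In particular, $L$ has polynomial coefficients. Since $\sum Y_j^2$ has principal part $\rho^2\Delta_y$, assertions 2–4 follow.

Every monomial $y^\alpha\partial^\beta$ of $L-1$ has $|\alpha|>|\beta|$. So $L-1$ raises the order of vanishing of formal power series at $0$, and lowers the order of distributions supported at $0$. By the geometric series,

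$(*)$ *$L$ is bijective on formal power series at $0$, and on distributions supported at $0$.*

**Step 3: equivalence.** We use Schwartz's description of $\mathcal S$ and $\mathcal S'$ on the sphere [Sc, Chapter VII]. A function vanishing near $x=0$ belongs to $\mathcal S$ exactly when its inversion extends smoothly across $y=0$ and is flat there. A distribution vanishing near $x=0$ is tempered exactly when its inversion extends across $y=0$ as a distribution.

Suppose that $G$ is $\mathcal S$-regular. Since $L$ is elliptic away from $0$, it suffices, after a cutoff, to consider a compactly supported $u$ with $Lu$ smooth. By $(*)$ and Borel's lemma, we may subtract a test function from $u$ and assume that $Lu$ is flat at $0$.

The inversion $U$ of $u$ is then tempered and satisfies $GU\in\mathcal S$. Hence $U\in\mathcal S$. It follows that $u=v+u_0$, where $v$ is smooth and $u_0$ is supported at $0$. The distribution $Lu_0$ is smooth and supported at $0$, so it vanishes. By $(*)$, $u_0=0$. Thus $L$ is hypoelliptic.

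Conversely, suppose that $L$ is hypoelliptic, $U\in\mathcal S'$ and $GU\in\mathcal S$. By ellipticity $U$ is smooth, so we may assume that it vanishes near $x=0$. Extend its inversion to a distribution $u$ on $\mathbb R^D$.

Then $Lu=f+f_0$, where $f$ is smooth and flat at $0$, and $f_0$ is supported at $0$. By $(*)$, we can change the extension so that $f_0=0$. Now $u$ is smooth, and $(*)$ shows that its Taylor series at $0$ vanishes. Hence $U\in\mathcal S$. ∎

## 8. Proof of Theorem C

Here $\mathcal F=\mathcal S$. Call a function $f:\mathbb N^k\to\mathbb Q$ *admissible* if it is realizable in all sufficiently large dimensions using only constants in $\mathbb Q$. Integer polynomials are admissible by (5).

A *bounded formula* is built from integer polynomial equations by Boolean operations and quantifiers $\exists y\le n_j$.

**Lemma 10.**

(a) *Let $f$ be admissible on $\mathbb N^{k+2}$ and let $j\le k$. Then $\sum_{y=0}^{n_j}f(n,y,n_j-y)$ is admissible on $\mathbb N^k$. If $|f|\le1$, so is $\prod_{y=1}^{n_j}f(n,y,n_j-y)$.*

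(b) *The indicator of a bounded formula is admissible on every $\mathbb N^k$ whose coordinates include its free variables.*

*Proof.* (a) Consider the rational operators
$$C=J_{k+1,j}\,\Pi_j(1-S^{e_{k+1}+e_{k+2}-e_j})^{-1},\qquad C'=J_{k+2,j}\,\Pi_j(1-S^{e_{k+2}-e_{k+1}-e_j})^{-1}.$$
They satisfy $C\delta_{(n,0,0)}=\delta_{(n,0,n_j)}$ and $C'\delta_{(n,n_j,0)}=\delta_{(n,0,0)}$. On sequences supported in $\mathbb N^k\times\{0\}$, the sum and the product are therefore realized by
$$C'J_{k+2,k+1}\,f\,(1-S^{e_{k+1}-e_{k+2}})^{-1}C\qquad\text{and}\qquad C'J_{k+2,k+1}(f)\,C.$$

(b) Let $f$ be integer valued, and suppose that it is admissible with any number of dummy variables added. By (a), so is
$$(1+f^2)^{-|n|}=\prod_j(1+f^2)^{-n_j}.$$
This differs from $1_{\{f=0\}}$ by at most $2^{-|n|}$. So $1_{\{f=0\}}$ is admissible with any number of dummy variables.

Now induct on the length of the formula. The preceding observation handles equations. Boolean operations are polynomials in indicators. For a bounded quantifier, count the witnesses using (a), and apply the observation to the count. ∎

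Let $A$ be $\Pi^1_1$. By Kleene's normal form [R, Chapter 16], there is a recursive relation $R$ such that
$$\tau\in A\iff\forall b\in\mathbb N^{\mathbb N}\ \exists j\ R(\tau,b|j).$$

A positive odd number has a unique binary expansion $1\,0^{b_0}1\cdots0^{b_{j-1}}1$. Call it *forbidden* if $R(\tau,(b_0,\dots,b_{j-1}))$ holds. Then $\tau\notin A$ exactly when some branch turns right infinitely often and has no forbidden vertex.

By the Davis–Putnam–Robinson–Matiyasevich theorem [M], there is an integer polynomial $p$ such that $x$ is forbidden exactly when $p(\tau,x,z)=0$ for some tuple $z$ of natural numbers.

Put $m_1(t)=1$ if there are $x,q\le t$ and a tuple $z$ with entries at most $t$ such that
$$q\text{ is a power of }2,\qquad xq\le t<(x+1)q,\qquad p(\tau,x,z)=0.$$
Otherwise put $m_1(t)=0$. This is a bounded formula. Its first condition says that $q\ne(2i+3)j$ for all $i,j\le t$. Its second says that $t=xq+i$ and $i+j+1=q$ for some $i,j\le t$. So $m_1$ is admissible.

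The first two conditions express $x\preceq t$. Thus $m_1$ vanishes along a branch with no forbidden vertex, and is eventually $1$ along every other branch.

Let $\operatorname{odd}(t)$ be the odd part of $t$, and put $m_2(t)=(1+t^2)^{-\operatorname{odd}(t)}$ for $t\ge1$. Then
$$m_2(t)=\prod_{y=1}^t\big(1+t^2\varphi(t,y)\big)^{-1},$$
where $\varphi$ is the indicator of the bounded formula "$t$ has an odd divisor at least $y$". So $m_2$ is admissible. It decreases rapidly along a branch exactly when $\operatorname{odd}(t)\to\infty$, that is, when the branch turns right infinitely often.

By Lemma 8, system (9) with $\kappa=1$ and $m=m_1+m_2$ has a nonzero solution exactly when $\tau\notin A$.

The rational expressions for this system have the same form for every $\tau$, which enters only as a constant. The construction in Lemma 5 therefore gives a system $B_0+\tau B_1$ with rational coefficients. Lemma 3, with its operator $A$ and its parameter $\lambda$ both zero, gives the required scalar family $P_0+\tau P_1$. Proposition 9 gives the family for hypoellipticity. ∎

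## 9. Proof of Corollary D

Fix a Suslin set $E\subset\mathbb C$ whose complement is not Suslin.

**1.** For $d\ge5$, use Theorem A. For $d=4$, apply Lemma 5 to (12), and insert $B=B_0+\lambda B_1$ and $A=0$ directly into (1). In both cases we get an affine family $P_\lambda$ that is $\mathcal F$-regular exactly when $\lambda\notin E$.

**2.** Apply Proposition 9 to the family on $\mathbb R^4$, with $\mathcal F=\mathcal S$. This gives the required family $L_\lambda$ on $\mathbb R^D$.

On a closed Riemannian manifold, take a coordinate cutoff $0\le\chi\le1$ that equals $1$ near $y=0$. The operator
$$\chi L_\lambda+(1-\chi)(-\Delta_g)^s$$
is elliptic away from that point and equals $L_\lambda$ near it. By a cutoff argument, it is globally hypoelliptic exactly when $L_\lambda$ is hypoelliptic.

**3.** A Hermite matrix $B$ defines an operator continuous on $\mathcal F$ and on $\mathcal F'$ exactly when, for every $j\in\mathbb N$, there is $k\in\mathbb N$ with
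$$|B_{nn'}|+|B_{n'n}|\le k\,e^{k\Omega(|n'|)-j\Omega(|n|)}\qquad\text{for all }n,n'.$$
It is a left parametrix of $P_\lambda$ if, in addition, the matrix of $BP_\lambda-1$ is negligible on $\mathbb N^{2d}$.

These conditions are Borel in $(\lambda,B)$. So the set of $\lambda$ for which a left parametrix exists is Suslin. A left parametrix implies regularity, so this set is contained in $\mathbb C\setminus E$. The inclusion is strict, because $\mathbb C\setminus E$ is not Suslin. ∎
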